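\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,array,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\wlog}{\omega_{\log}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dbl}[1]{\left\langle\!\!\left\langle#1\right\rangle\!\!\right\rangle}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
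\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\LGQ}{LGQ}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title{The all-chamber mirror theorem by contraction of rational tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Silversmith proved a mirror theorem that holds in each of the GIT
  chambers joining the toroidal orbifold $[E^3/\mu_3]$ to its
  Landau-Ginzburg model. We give a short proof. In every chamber, the
  virtual class pushes forward to a characteristic class on the smooth
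  stack of genus-zero quasimaps to $(\P^1)^4$. When the stability
  parameter crosses a wall, the logarithm of this class changes by a
  class on the divisor of rational tails, which we compute by
  Riemann-Roch. Exponentiating it translates the argument of the
  generating function. The proof needs no fixed-point recursion,
  uniqueness lemma, master space, or graph construction, and it
  produces the mirror map in closed form.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The all-chamber mirror theorem}
A gauged linear sigma model assigns curve-counting invariants to a
function on a GIT quotient $[V\sslash_\theta G]$ (\cite{FJR}). The
invariants depend on the character $\theta$, and on a number
$\epsilon$ that limits the basepoints a curve may have. Varying
$\theta$ leads from Gromov-Witten theory to Fan-Jarvis-Ruan-Witten
theory. Varying $\epsilon$ leads from either of these to a
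hypergeometric series, and a description of this second variation is
called a \emph{mirror theorem}.

Silversmith (\cite{Sil}) studied a model with $V=\C^{13}$ and
$G=(\C^*)^4$ whose geometric chamber is $[E^3/\mu_3]$, for $E$ the
Fermat cubic curve. His main result, Theorem 8.1 of \cite{Sil}, is a
mirror theorem for the geometric chamber, the Landau-Ginzburg chamber,
and the mixed chambers between them. We prove it in the following
sharper form. The generating functions $J$ and $S$ are recalled in
Section \ref{sec:GeneratingFunctions}.

\medskip

\noindent\textbf{Theorem \ref{thm:Mirror}.}
For each of these chambers $\theta$ and each $\epsilon$, there are
explicit series $P=1+O(q)$ and $h=O(q)$ such that the automorphism
$\mathscr{T}^{\epsilon,\theta}(t)=(t+h)/P$ satisfies
\[
  S^{\epsilon,\theta}(t,q,\hbar)(1_\theta)
  =S^{\infty,\theta}(\mathscr{T}^{\epsilon,\theta}(t),q,\hbar)(1_\theta)
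  =J^{\infty,\theta}(\mathscr{T}^{\epsilon,\theta}(t),q,\hbar)
  =P^{-1}J^{\epsilon,\theta}(t,q,\hbar).
\]

\medskip

The proof has three steps.
\begin{enumerate}
\item The curve $E$ is a triple cover of $\P^1$. Using this, we push
  the virtual class forward to the smooth stack of quasimaps to
  $Y=(\P^1)^4$. There it becomes a limit of multiplicative
  characteristic classes $\Omega$.
\item The stacks on the two sides of a wall in $\epsilon$ are related
  by a birational morphism $c$ that contracts rational tails. By
  Riemann-Roch, $c^*\Omega^-=\Omega^+\exp(\Delta)$, where $\Delta$ is
  pushed forward from the divisor of tails.
\item Differentiating $\Omega^+\exp(s\Delta)$ in $s$ trades one tail
  for one marked point. So passing from $s=0$ to $s=1$ translates the
  argument of the generating function. The translation vector is an
  integral over a weighted projective bundle.
\end{enumerate}

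The argument of \cite{Sil} follows Givental (\cite{Givental}) and
Ciocan-Fontanine--Kim (\cite{CK14,CCK}). It derives a recursion from
torus localization and a polynomiality property from graph spaces, and
then appeals to a uniqueness lemma. Ross--Ruan (\cite{RR}) and
Clader--Ross (\cite{CR}) used localization to treat Landau-Ginzburg
and hybrid models with $G=\C^*$. Other proofs of
$\epsilon$-wall-crossing construct an auxiliary moduli space and
localize on it; see Clader--Janda--Ruan (\cite{CJR}), Wang
(\cite{Wang}), and Zhou (\cite{Zhou}). Zhou's theorem covers quasimaps
to GIT quotients in all genera. Our method is confined to genus zero,
where the stacks of quasimaps to $Y$ are smooth.

The closest earlier arguments are those of Bertram (\cite{Bertram})
and Ciocan-Fontanine--Kim (\cite{CK20}), for complete intersections in
projective space. From them we take the idea of comparing bundles
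across the contraction of tails, together with the filtration by order
of vanishing at the node. Crossing one wall at a time is also from
\cite{CK20}. Both papers compare Euler classes by MacPherson's graph
construction, which requires an analysis of the strata with any number
of tails. Steps (2) and (3) replace that analysis by a calculation
with one tail. Using Riemann-Roch to differentiate a characteristic
class in a parameter is the method of Coates--Givental (\cite{CG}). In
step (1) the usual quantum Lefschetz formula is supplemented by
deforming the equation of $E$ until it has a scaling symmetry, a
device similar to one of Gu\'er\'e (\cite{Guere}).

We take only definitions from \cite{Sil}, and we use no mirror theorem
or wall-crossing formula. We rely on the construction of the moduli
stacks and their virtual classes, the existence of the contraction
$c$, and standard intersection theory.

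\medskip

\noindent\textbf{Plan of the paper.} Section \ref{sec:Targets} recalls
the model. Section \ref{sec:Y} introduces twisted invariants of $Y$,
and Section \ref{sec:Tails} proves their wall-crossing formula; this
is steps (2) and (3). Section \ref{sec:Virtual} is step (1), and
Section \ref{sec:Mirror} deduces the theorem. Section
\ref{sec:Notation} collects the notation.

\section{The targets $Z(\theta)$ and their invariants}\label{sec:Targets}
\subsection{Notation}
The coordinates on $V=\C^{13}$ are $a$ and $v_0,v_1,v_2,p_v$, where
$v$ runs over the letters $x,y,z$. The torus
$G\times\C^*_R=(\C^*)^4\times\C^*$ has basic characters
$\hat t_x,\hat t_y,\hat t_z,\hat t_a,\hat t_R$. The weights and the
superpotential are
\[
  \begin{array}{c|c|c|c}
    v_0&v_1,v_2&p_v&a\\\hline
    \hat t_v-\hat t_a&\hat t_v&\hat t_R-3\hat t_v&3\hat t_a
  \end{array}
  \qquad\qquad
  W=\sum_vp_v(av_0^3+v_1^3+v_2^3).
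\]
Fix a partition $\{x,y,z\}=\sU\sqcup\sD$, and put
$\sD'=\sD\cup\{a\}$. (In \cite{Sil}, the elements of $\sU$ and $\sD$
are called superscript and subscript variables.) Let
\[
  \vartheta=\sum_{v\in\sU}3\hat t_v+\sum_{v\in\sD}(\hat t_R-3\hat t_v)+3\hat t_a,
  \qquad\theta=\vartheta|_G.
\]
These eight characters $\theta$ include the four of \cite{Sil}.

A point is semistable if $a\ne0$, $p_v\ne0$ for $v\in\sD$, and
$(v_0,v_1,v_2)\ne0$ for $v\in\sU$. The critical locus $Z(\theta)$ of
$W$ in $X(\theta)=[V\sslash_\theta G]$ is cut out, as a set, by
\begin{equation}\label{eqn:Z}
  p_v=av_0^3+v_1^3+v_2^3=0\quad(v\in\sU),\qquad
  v_0=v_1=v_2=0\quad(v\in\sD).
\end{equation}
Thus $Z(\theta)=[E^{\sU}/\mu_3^{\sD'}]$, where the factor indexed by
$a$ scales each $v_0$ and the other factors act trivially.

\subsection{LG-quasimaps}
All curves have genus zero and $m\ge1$ markings. A \emph{twisted}
curve is a balanced orbifold curve with isotropy $\mu_3$ at every node
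and at every marking $\Sigma_i$, and nowhere else.

Line bundles $\cL_x,\cL_y,\cL_z,\cL_a$ on a twisted curve, together
with $\cL_R=\wlog$, determine a line bundle $\cL_\rho$ for each
character $\rho$ of $G\times\C^*_R$. We write
$\beta_\rho=\deg\cL_\rho$ and $\beta_v=\deg\cL_v$.

\begin{Def}
  An \emph{LG-quasimap to $X(\theta)$} consists of a twisted curve,
  four such line bundles, and a section of $\cL_\rho$ for each
  coordinate of weight $\rho$. We denote a section by the name of its
  coordinate. The \emph{basepoints}, where the sections take an
  unstable value, must be finite in number and distinct from the nodes
  and markings. It is an \emph{LG-quasimap to $Z(\theta)$} if
  \eqref{eqn:Z} holds. It is \emph{$\epsilon$-stable} if
  $\wlog\otimes\cL_\vartheta^\epsilon$ is ample and every basepoint
  has length at most $1/\epsilon$. Here the \emph{length} is the
  minimum of $\ord(f)/k$ over $k\geq 1$ and monomials $f$ of weight
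  $k\vartheta$.
\end{Def}
We allow $\epsilon\in\Q_{>0}\cup\{0+,\infty\}$. Define
\[
  \cP_v=\cL_v\quad(v\in\sU),\qquad
  \cP_v=\cL_v^{-3}\otimes\wlog\quad(v\in\sD),\qquad
  \cP_a=\cL_a^3.
\]
We record the degree by the tuple $d=(\deg\cP_v)_{v=x,y,z,a}$, and set
\[
  \abs d=\beta_\vartheta=3\sum_{v\in\sU}d_v+\sum_{v\in\sD'}d_v,\qquad
  q^d=q_a^{d_a/3}\prod_{v\in\sU}q_v^{d_v}\prod_{v\in\sD}q_v^{-d_v/3}.
\]
The monomial $q^d$ is written $q^{\beta-\beta_0(\theta,m)}$ in
\cite{Sil}. A pair $(m,d)$ is \emph{stable} if
$m-2+\epsilon\abs d>0$.

\begin{observation}\label{obs:Length}
  The length of an LG-quasimap to $Z(\theta)$ at any point is
  \[
    3\sum_{v\in\sU}\min(\ord v_1,\ord v_2)+\sum_{v\in\sD}\ord p_v+\ord a.
  \]
\end{observation}
\begin{proof}
  By \eqref{eqn:Z}, the only monomials of weight $k\vartheta$ that
  matter are products of $a^k\prod_{\sD}p_v^k$ with a monomial of
  degree $3k$ in $a^{1/3}v_0,v_1,v_2$ for each $v\in\sU$. The cubic
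  equation gives $\frac13\ord a+\ord v_0\ge\min(\ord v_1,\ord v_2)$.
\end{proof}
In particular $(v_1,v_2)\ne0$ at nodes and markings, for
$v\in\sU$. Hence each $\cP_v$ has trivial monodromy, and
$d\in\Z_{\ge0}^4$.

\subsection{State space and virtual class}
The monodromies of $(\cL_v)_{v\in\sD'}$ at a marking form an element
$g$ of $\Gamma=(\frac13\Z/\Z)^{\sD'}$, which labels a part $Z_g$ of
the inertia stack of $Z(\theta)$. We call $g$ \emph{narrow} if
$g_v\ne0$ and $g_v\ne g_a$ for all $v\in\sD$.

The ambient narrow state space $\cH(\theta)$ is spanned by the units
$1_g\in H^*(Z_g)$ for narrow $g$, multiplied by monomials in the
hyperplane classes $H_v$, $v\in\sU$. Integration over the
nonrigidified stacks $Z_g$ gives a perfect pairing $(\ ,\ )$ on
$\cH(\theta)$, matching $g$ with $-g$. We write $1_\theta$ for the
class $1_g$ with $g_a=0$ and $g_v=\frac13$ for all $v\in\sD$.

For $\bg=(g_1,\dots,g_m)$, let $\LGQ^\epsilon_{\bg,d}$ be the proper
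Deligne-Mumford stack of $\epsilon$-stable LG-quasimaps to $Z(\theta)$
with these monodromies. When all $g_i$ are narrow, its virtual class
is defined as follows (\cite{FJR}; see also \cite[\S2.5]{CJR}). Take
the stack of $\epsilon$-stable LG-quasimaps to $X(\theta)$ for which
the sections $p_v$, $v\in\sU$, vanish at the markings. It has a
perfect obstruction theory relative to the smooth stack $\mathfrak B$
of twisted curves with four line bundles. This is the sum of the
complexes $R\pi_*\cL_\rho$ over the thirteen coordinates, with
$\cL_\rho(-\sum\Sigma_i)$ in place of $\cL_\rho$ for the sections just
mentioned. Pairing with $dW$ defines a cosection, whose degeneracy
locus is $\LGQ^\epsilon_{\bg,d}$. Then $[\LGQ^\epsilon_{\bg,d}]^\vir$
is $(-1)^{\abs\sU}$ times the cosection-localized class of \cite{KL}.

Integrating $\prod_i\psi_i^{k_i}\ev_i^*\alpha_i$ against this class
gives the invariants
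$\langle\alpha_1\psi^{k_1},\dots,\alpha_m\psi^{k_m}\rangle^\epsilon_{m,d}$.
The $\psi$-classes are those of the coarse curve.

\begin{rem}
  We have made three conventions explicit. Length and stability are
  those of \cite{FJR}, to which \cite{Sil} defers; the informal
  description in \cite[\S4.1]{Sil} differs from them. The vanishing of
  $p_v$ at the markings is needed for the cosection to take values in
  $\cO$, and it gives the virtual dimension used in \cite{Sil}. The
  constant sign makes the degree-zero invariants reproduce the
  pairing, as they do in \cite[\S7.3]{Sil}.
\end{rem}

\subsection{Generating functions}\label{sec:GeneratingFunctions}
For a power series $\bt(\psi)$ with coefficients in the state space,
put
\[
  \dbl{\alpha_1,\dots,\alpha_k}^\epsilon(\bt)
  =\sum_{(k+m,d)\text{ stable}}\frac{q^d}{m!}
  \langle\alpha_1,\dots,\alpha_k,\bt(\psi),\dots,\bt(\psi)\rangle^\epsilon_{k+m,d}.
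\]
All identities below are between formal series in $q$ and the
coordinates of $\bt$. Let $\{\gamma_j\}$ and $\{\gamma^j\}$ be dual
bases. For $t,\gamma\in\cH(\theta)$, the functions of \cite[\S7]{Sil}
are
\begin{align*}
  J^{\epsilon,\theta}(t,q,\hbar)&=\sum_{\abs d\le1/\epsilon}q^dI_d(\hbar)+\frac t\hbar
   +\sum_j\gamma_j\dbl{\frac{\gamma^j}{\hbar(\hbar-\psi)}}^\epsilon(t),\\
  S^{\epsilon,\theta}(t,q,\hbar)(\gamma)&=\gamma
   +\sum_j\gamma_j\dbl{\frac{\gamma^j}{\hbar-\psi},\gamma}^\epsilon(t)
   =\hbar\,\partial_\gamma J^{\epsilon,\theta}(t,q,\hbar).
\end{align*}
The terms $I_d$ stand in for the unstable pairs $(1,d)$. They are
defined using the one-pointed \emph{graph space}, in which one
component of the curve is parametrized by $\P^1$ and is exempt from
the ampleness condition. Let $\C^*$ act on $\P^1$ with weight $\hbar$
on $T_0\P^1$. Consider the fixed locus where the marking lies over
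$\infty$ and the whole degree is carried by a basepoint over $0$. Then
$(\alpha,I_d)$ is the contribution of this locus to the equivariant
virtual integral of $\ev^*(\alpha\otimes[\infty])$. Graph spaces will
appear only when we evaluate this definition, in Proposition
\ref{prop:I}.

\section{Quasimaps to $(\P^1)^4$}\label{sec:Y}
\subsection{Moduli spaces}
Let $Y=(\P^1)^4$, with hyperplane classes $H_x,H_y,H_z,H_a$. A
quasimap to $Y$ is an ordinary nodal marked curve with four line
bundles $\cP_v$ and a pair of sections of each. We polarize $Y$ so
that a quasimap of multidegree $d$ has degree $\abs d$. Let
$Q^\epsilon_{m,d}$ be the proper Deligne-Mumford stack of
$\epsilon$-stable quasimaps (\cite{CKM}).

Each $\cP_v$ has nonnegative degree on every component, so
$H^1(\cP_v)=0$. Therefore $Q^\epsilon_{m,d}$ is smooth over the stack
of prestable curves. In particular it is smooth, its boundary has
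normal crossings, and maps from smooth curves are dense in it.

Let $\cM^\epsilon_{\bg,d}$ parametrize twisted curves with line
bundles $\cL_x,\cL_y,\cL_z,\cL_a$ of monodromies $\bg$, together with
a pair of sections of each $\cP_v$, defining a point of
$Q^\epsilon_{m,d}$. The additional data are cube roots: those of
$\cP_a$, and of $\wlog\otimes\cP_v^{-1}$ for $v\in\sD$. On a tree of
twisted rational curves, the degrees and the $g_i$ determine the
monodromies at the nodes. So the roots exist exactly when
$\sum_ig_i\equiv(\beta_v)_{v\in\sD'}$, and they are then unique up to
isomorphism. In that case $\cM^\epsilon_{\bg,d}$ is smooth, and its
map to $Q^\epsilon_{m,d}$ is proper, bijective on points, and of
degree $1/\abs\Gamma$ (compare \cite{Chiodo}). We identify the
rational cohomology of the two stacks by pullback.

Since $\wlog$ is trivial along a marking, the restriction of
$\cL_\rho$ to $\Sigma_i$ has first Chern class $\ev_i^*D_\rho$. Here
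$D_\rho\in H^2(Y,\Q)$ is linear in $\rho$, with
\[
  D_{\hat t_v}=H_v\quad(v\in\sU),\qquad D_{\hat t_v}=-H_v/3\quad(v\in\sD),\qquad
  D_{\hat t_a}=H_a/3,\qquad D_{\hat t_R}=0.
\]

By Observation \ref{obs:Length}, the pairs $(v_1,v_2)$ for $v\in\sU$,
$(p_v,0)$ for $v\in\sD$, and $(a,0)$ define maps
\[
  \phi:\LGQ^\epsilon_{\bg,d}\to\cM^\epsilon_{\bg,d}\to Q^\epsilon_{m,d}
  \qquad\text{and}\qquad\phi:Z_g\to Y.
\]
They are compatible with evaluation maps and $\psi$-classes, and
$\cH(\theta)=\bigoplus_{g\text{ narrow}}\phi^*H^*(Y)1_g$.

\subsection{Twisted invariants}
Fix a field $K\supseteq\C$ and a finite list of characters $\rho$,
each with an invertible series $f_\rho(\xi)\in K[[\xi]]$. We also
write $f_\rho$ for the associated multiplicative characteristic class.
It has the form
\begin{equation}\label{eqn:Multiplicative}
  f_\rho(\cdot)=f_\rho(0)^{\rk(\cdot)}\exp\sum_{l\ge1}s_{\rho,l}\ch_l(\cdot),
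  \qquad s_{\rho,l}\in K.
\end{equation}
\begin{Def}
  The \emph{twisting classes} are
  \[
    \Omega^\epsilon_{\bg,d}=\prod_\rho f_\rho(R\pi_*\cL_\rho)\in H^*(Q^\epsilon_{m,d},K),
    \qquad
    \se_g=\prod_{\rho:\,g_\rho=0}f_\rho(D_\rho)\in H^*(Y,K),
  \]
  where $g_\rho$ is the monodromy of $\cL_\rho$ determined by $g$. We
  put $\Omega^\epsilon_{\bg,d}=0$ if the roots do not exist. The
  twisted state space is $\bigoplus_{g\in\Gamma}H^*(Y,K)1_g$. Its
  pairing matches $g$ with $-g$, and the pairing and invariants are
  \begin{align*}
    (\alpha1_g,\alpha'1_{-g})^\tw&=\int_Y\se_g\,\alpha\alpha',\\
    \langle\alpha_11_{g_1}\psi^{k_1},\dots,\alpha_m1_{g_m}\psi^{k_m}\rangle^{\epsilon,\tw}_{m,d}
    &=\int_{Q^\epsilon_{m,d}}\Omega^\epsilon_{\bg,d}\prod_i\psi_i^{k_i}\ev_i^*\alpha_i.
  \end{align*}
\end{Def}

\begin{notation}\label{not:Products}
  In a product with upper limit $\beta$, the index runs over
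  $\beta+\Z$, and
  \[
    \prod_{0<b\le\beta}=\frac{\prod_{b\le\beta}}{\prod_{b\le0}},\qquad
    \prod_{0\le b\le\beta}=\frac{\prod_{b\le\beta}}{\prod_{b<0}}.
  \]
  This makes sense for negative $\beta$. Sums are read in the same
  way. We abbreviate $[\xi]_\beta=\prod_{0<b\le\beta}(\xi+b\hbar)$,
  which is homogeneous of degree $\lceil\beta\rceil$.
\end{notation}

Write $\beta_\rho(d)$ for the degree of $\cL_\rho$ on a
\emph{one-pointed} curve of degree $d$. Thus $\beta_v(d)$ equals $d_v$
for $v\in\sU$, $-(d_v+1)/3$ for $v\in\sD$, and $d_a/3$ for $v=a$. Let
$g(d)=(-\beta_v(d))_{v\in\sD'}\in\Gamma$, so that the marking of such
a curve has monodromy $-g(d)$. Define Laurent series in $\hbar$ by
\[
  M_d(\hbar)=\prod_\rho\ \prod_{0\le b\le\beta_\rho(d)}f_\rho(D_\rho+b\hbar),\qquad
  I^\tw_d(\hbar)=\frac{M_d(\hbar)}{\se_{g(d)}\prod_{v}[H_v]_{d_v}^2}\,1_{g(d)},
\]
where $v$ runs over $x,y,z,a$. Finally, with dual bases for the
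twisted pairing, put
\[
  \cJ^\epsilon(\bt)=\sum_{\abs d\le1/\epsilon}q^d\hbar I^\tw_d(\hbar)+\bt(-\hbar)
  +\sum_j\gamma_j\dbl{\frac{\gamma^j}{\hbar-\psi}}^{\epsilon,\tw}(\bt).
\]

\section{Contracting rational tails}\label{sec:Tails}
\subsection{Setup}
We write $\{\cdot\}_+$ for the part of a Laurent series with
nonnegative powers of $\hbar$. In this section we prove:
\begin{thm}\label{thm:Twisted}
  Let $\mu^\tw(\hbar)=\sum_{0<\abs d\le1/\epsilon}q^d\{\hbar I_d^\tw(\hbar)\}_+$. Then
  \[
    \cJ^\epsilon(\bt(\psi))=\cJ^\infty(\bt(\psi)+\mu^\tw(-\psi)).
  \]
\end{thm}
The walls are at $\epsilon=1/n$, and only finitely many affect a given
power of $q$. So it is enough to cross one. Fix $n\ge1$. The
superscript $-$ will mean $\epsilon=1/n$, and $+$ will mean a slightly
larger value. The letter $\delta$ always denotes a degree with
$\abs\delta=n$. A \emph{tail} is an unmarked irreducible component
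that has one node and has such a degree.

A tail, marked at its node, is a point of
$Q_\delta:=Q^+_{1,\delta}$. Every curve in $Q_\delta$ is irreducible,
since an unmarked end component would use up the whole degree and
leave the rest unstable. We write $\ev$, $\psi$, and $\Omega_\delta$
for the evaluation map, cotangent class, and twisting class of
$Q_\delta$. The stack of points of $Q^+_{m,d}$ with a chosen tail of
degree $\delta$ is
\[
  \iota_\delta:B_\delta=Q^+_{m+1,d-\delta}\times_YQ_\delta\longrightarrow Q^+_{m,d}.
\]
This is an immersed divisor, whose normal bundle has first Chern class
$-\psi_{m+1}-\psi$.

The pairs $(1,\delta)$ are the only ones that are stable for $+$ and
not for $-$. For any other stable pair there is a morphism
$c:Q^+_{m,d}\to Q^-_{m,d}$, which replaces each tail by a basepoint of
the same degree (\cite{Toda}, \cite[\S3.2]{CK14}). It is birational,
and it preserves $\ev_i$ and $\psi_i$.

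\subsection{Two calculations on a single tail}
\begin{lem}\label{lem:OnePoint}
  The map $\ev:Q_\delta\to Y$ is a bundle of weighted projective
  spaces, and
  \[
    \ev_*\frac1{\hbar-\psi}=\frac{\hbar}{\prod_v[H_v]_{\delta_v}^2}.
  \]
\end{lem}
\begin{proof}
  Choose a coordinate $\zeta$ on the curve with the marking at
  $\infty$. A quasimap is then given by four polynomials
  $\sum_{k=0}^{\delta_v}\sigma_{v,k}\zeta^{\delta_v-k}$, each up to
  scale, with $\sigma_{v,k}\in\C^2$ and $\sigma_{v,0}\ne0$. The
  leading coefficients give the point of $Y$. The others give a point
  of the vector bundle
  \[
    A_\delta=\bigoplus_v\bigoplus_{k=1}^{\delta_v}\cO(H_v)^{\oplus2}.
  \]
  Rescaling $\zeta$ acts on the $k$th summand with weight $k$.

  Fix $v$ with $\delta_v>0$. Translating $\zeta$ adds an arbitrary
  multiple of $\sigma_{v,0}$ to $\sigma_{v,1}$. So the Hermitian
  condition $\sigma_{v,1}\perp\sigma_{v,0}$ defines a slice $A'$ for
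  the translations. It is a $C^\infty$ complex subbundle of $A_\delta$,
  complementary to a trivial line bundle of weight one. Its equivariant
  Euler class is therefore
  $e(\hbar)=\hbar^{-1}\prod_v[H_v]_{\delta_v}^2$.

  A point of $A'$ has a basepoint of length $n$ exactly when it lies
  on the zero section. Hence $Q_\delta=[(A'\smallsetminus0)/\C^*]$,
  and $\psi=c_1(\cO(1))$. In particular $e(\psi)=0$, so
  \[
    \frac{e(\hbar)}{\hbar-\psi}=\frac{e(\hbar)-e(\psi)}{\hbar-\psi}.
  \]
  The right side is a polynomial in $\psi$. Its leading term is
  $\psi^{\rk A'-1}$ times the product of the weights, so its integral
  along the fibers is $1$.
\end{proof}

\begin{lem}\label{lem:GRR}
  There are series $\eta_\delta(\hbar)\in H^*(Q_\delta,K)[[\hbar]]$,
  depending only on $\delta$, such that
  \begin{equation}\label{eqn:Eta}
    \Omega_\delta\exp\big((\hbar-\psi)\eta_\delta(\hbar)\big)=\ev^*M_\delta(\hbar),
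  \end{equation}
  and such that the classes
  $\Delta_{m,d}=\sum_\delta\iota_{\delta*}\eta_\delta(-\psi_{m+1})$
  satisfy
  \begin{equation}\label{eqn:Ratio}
    c^*\Omega^-_{\bg,d}=\Omega^+_{\bg,d}\exp(\Delta_{m,d})
  \end{equation}
  whenever $c$ is defined.
\end{lem}
\begin{proof}
  Let $\cB_\delta$ be the stack of points of $\cM^+_{\bg,d}$ with a
  chosen tail of degree $\delta$. It is an immersed divisor, with the
  same rational cohomology as $B_\delta$. Its local equation is a cube
  root of that of $B_\delta$. So its normal bundle $N$ has
  $c_1(N)=-(\psi_{m+1}+\psi)/3$, and pushforward from $\cB_\delta$ is
  $\frac13\iota_{\delta*}$.

  The chosen tails form a Cartier divisor $T_\delta$ in the universal
  curve, and these divisors are disjoint. If $\Sigma\subset T_\delta$
  denotes the node, then $\cO(T_\delta)|_{T_\delta}=\pi^*N(-\Sigma)$,
  which has degree $-\frac13$ on a tail. Hence
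  \[
    \cL_\rho'=\cL_\rho\Big(\sum_\delta3\beta_\rho(\delta)T_\delta\Big)
  \]
  has degree zero on every tail. A tail has only one orbifold point,
  so $\cL'_\rho$ is trivial on it. Thus $\cL'_\rho$ descends to the
  contracted curve, on which we keep the orbifold structure away from
  the tails. For $\rho=\hat t_R$ the result is the log canonical
  bundle. Since $\delta_v\ge0$, sections of $\cP_v$ give sections of
  $\cP_v'$. This lifts $c$ to a map $\cM^+_{\bg,d}\to\cM^-_{\bg,d}$,
  with $c^*R\pi_*\cL_\rho=R\pi_*\cL_\rho'$.

  Fix $\rho$ and $\delta$, and put $k=3\beta_\rho(\delta)$. In
  $K$-theory,
  \[
    \cL_\rho(kT_\delta)-\cL_\rho
    =\sum_{0<j\le k}\cL_\rho(jT_\delta)|_{T_\delta}
    =\sum_{0<j\le k}\pi^*N^j\otimes\cL_\rho|_{T_\delta}(-j\Sigma).
  \]
  By Notation \ref{not:Products} this holds for either sign of $k$.
  Define
  \[
    \chi_j=\ch R\pi_*\cL_\rho(-j\Sigma)\in H^*(Q_\delta),\qquad
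    u=\exp\frac{\hbar-\psi}3,\qquad
    \Xi_{\rho,\delta}(\hbar)=\frac{1-u^{-1}}{\hbar-\psi}\sum_{0<j\le k}u^j\chi_j.
  \]
  The last of these is a power series in $\hbar$. For an immersed
  divisor $i$ in a smooth Deligne-Mumford stack,
  Grothendieck-Riemann-Roch (\cite[\S15.2]{Fulton}, \cite{Toen}) reads
  $\ch i_*(\cdot)=i_*\big(\ch(\cdot)(1-\exp(-c_1(N)))/c_1(N)\big)$.
  It gives
  \begin{equation}\label{eqn:GRR}
    \ch(R\pi_*\cL'_\rho-R\pi_*\cL_\rho)
    =\sum_\delta\iota_{\delta*}\Xi_{\rho,\delta}(-\psi_{m+1}).
  \end{equation}

  The difference $\chi_j-\chi_{j+1}$ is the Chern character of the
  $\mu_3$-invariant part of $\cL_\rho(-j\Sigma)|_\Sigma$. It equals
  $\exp(\ev^*D_\rho+j\psi/3)$ if $j\equiv k\pmod3$, and is zero
  otherwise. Also $\chi_{k+1}=0$, because a line bundle of degree
  $-\frac13$ on a tail has no cohomology. Summation by parts now gives
  \begin{equation}\label{eqn:Telescope}
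    \chi_0+(\hbar-\psi)\Xi_{\rho,\delta}
    =\sum_{0\le j\le k}u^j(\chi_j-\chi_{j+1})
    =\sum_{0\le b\le\beta_\rho(\delta)}\exp(\ev^*D_\rho+b\hbar).
  \end{equation}

  Let $\Xi_{\rho,\delta}^{(l)}$ be the part of $\Xi_{\rho,\delta}$ of
  complex degree $l$, where $\hbar$ has degree one, and set
  \[
    \eta_\delta=\sum_\rho\sum_{l\ge1}s_{\rho,l}\,\Xi^{(l-1)}_{\rho,\delta}.
  \]
  Substituting \eqref{eqn:GRR} into \eqref{eqn:Multiplicative} gives
  \eqref{eqn:Ratio}, and substituting \eqref{eqn:Telescope} gives
  \eqref{eqn:Eta}.
\end{proof}

\subsection{Interpolation}
\begin{proof}[Proof of Theorem \ref{thm:Twisted}]
  On each $Q^+_{m,d}$ consider the class
  \[
    \Omega^s_{\bg,d}=\Omega^+_{\bg,d}\exp(s\Delta_{m,d}),
  \]
  which is a polynomial in $s$. Let $\Phi^\pm(\bt)$ be the last term
  in the definition of $\cJ^\pm(\bt)$, and let $\Phi_s(\bt)$ be the
  same sum formed with the classes $\Omega^s$. Then $\Phi_0=\Phi^+$.
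  Since $c$ is birational and $\Delta_{1,\delta}=0$, equation
  \eqref{eqn:Ratio} gives
  \begin{equation}\label{eqn:PhiOne}
    \Phi_1=\Phi^-+\sum_\delta q^\delta R_\delta,\qquad
    R_\delta=\sum_j\gamma_j\Big\langle\frac{\gamma^j}{\hbar-\psi}\Big\rangle^{+,\tw}_{1,\delta}
    =\frac{1_{g(\delta)}}{\se_{g(\delta)}}\ev_*\frac{\Omega_\delta}{\hbar-\psi}.
  \end{equation}

  We restrict the two factors of $\Omega^s$ to $B_\delta$. The
  normalization sequence at the node gives
  \[
    \iota_\delta^*\Omega^+_{\bg,d}
    =\Omega^+_{(\bg,g(\delta)),d-\delta}\cdot\frac{\Omega_\delta}{\ev^*\se_{g(\delta)}}.
  \]
  A tail of a curve in $B_\delta$ is either a tail of the main part or
  the chosen one. The first kind gives a transverse intersection, and
  the second gives a self-intersection. Therefore
  \[
    \iota_\delta^*\Delta_{m,d}
    =\Delta_{m+1,d-\delta}+(-\psi_{m+1}-\psi)\,\eta_\delta(-\psi_{m+1}).
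  \]
  By the projection formula,
  \[
    \partial_s\Omega^s_{\bg,d}=\Delta_{m,d}\,\Omega^s_{\bg,d}
    =\sum_\delta\iota_{\delta*}\left(\Omega^s_{(\bg,g(\delta)),d-\delta}\cdot
      \frac{\Omega_\delta\,\eta_\delta\exp(s(\hbar-\psi)\eta_\delta)}{\ev^*\se_{g(\delta)}}
      \bigg|_{\hbar=-\psi_{m+1}}\right).
  \]
  Integrate along the fibers of $B_\delta\to Q^+_{m+1,d-\delta}$ and
  sum over $m$ and $d$. The tail is replaced by one more marking,
  carrying the insertion $\mu_s(-\psi_{m+1})$, where
  \[
    \mu_s(\hbar)=\sum_\delta q^\delta\frac{1_{g(\delta)}}{\se_{g(\delta)}}
    \ev_*\Big(\Omega_\delta\,\eta_\delta\exp\big(s(\hbar-\psi)\eta_\delta\big)\Big).
  \]
  That is, $\partial_s\Phi_s$ is the derivative of $\Phi_s(\bt)$ in
  the direction $\mu_s(-\psi)$, which does not depend on $\bt$. So
  $\Phi_s\big(\bt+\int_s^1\mu_r(-\psi)\,dr\big)$ is constant in $s$,
  and
  \begin{equation}\label{eqn:Translate}
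    \Phi_1(\bt)=\Phi^+(\bt+\bar\mu(-\psi)),\qquad\bar\mu=\int_0^1\mu_s\,ds.
  \end{equation}

  By \eqref{eqn:Eta} and Lemma \ref{lem:OnePoint},
  \begin{equation}\label{eqn:Mu}
    \bar\mu(\hbar)=\sum_\delta q^\delta\frac{1_{g(\delta)}}{\se_{g(\delta)}}
    \ev_*\frac{\ev^*M_\delta(\hbar)-\Omega_\delta}{\hbar-\psi}
    =\sum_\delta q^\delta\big(\hbar I_\delta^\tw-R_\delta\big).
  \end{equation}
  Equations \eqref{eqn:PhiOne}, \eqref{eqn:Translate} and
  \eqref{eqn:Mu} together say that
  $\cJ^-(\bt)=\cJ^+(\bt+\bar\mu(-\psi))$. Finally, $\bar\mu$ is a
  power series in $\hbar$, while $R_\delta$ contains only negative
  powers. Hence
  $\bar\mu=\sum_\delta q^\delta\{\hbar I^\tw_\delta\}_+$. Composing
  these translations over all $n\le1/\epsilon$ proves the theorem.
\end{proof}

\section{The virtual class as a twisting class}\label{sec:Virtual}
\subsection{The choice of twist}
From now on $K=\C(\lambda,\nu)$, and the list of characters is the
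following.
\[
  \begin{array}{c|l|c}
    &\cL_\rho&f_\rho(\xi)\\\hline
    \text{(a)}&\cP_v,\text{ for }v\in\sD'&\nu+\xi\\
    \text{(b)}&\wlog\otimes L^{-1},\text{ for }L=\cL_v\otimes\cL_a^{-1},\ \cL_v,\ \cL_v
                \text{ and }v\in\sD&\nu-\xi\\
    \text{(c)}&\cL_v^3,\text{ for }v\in\sU&-(3\lambda+\xi)\\
    \text{(d)}&\cL_v\otimes\cL_a^{-1},\text{ for }v\in\sU&(\lambda+\xi)^{-1}
  \end{array}
\]
We write $\lim$ for the operation of setting first $\nu=0$ and then
$\lambda=0$. Put $\kappa=(-1)^{\abs\sU}/\abs\Gamma$.

The next lemma is the usual concavity argument for spin curves
(compare \cite{RR,CR}).
\begin{lem}\label{lem:Convex}
  On any curve of $\cM^\epsilon_{\bg,d}$, the bundles in rows
  \textup{(a)--(c)} satisfy $H^1(\cL_\rho(-\Sigma_i))=0$ for each
  $i$. Hence their pushforwards are vector bundles, and these surject
  onto $\pi_*(\cL_\rho|_{\Sigma_i})$.
\end{lem}
\begin{proof}
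  In rows (a) and (c) the bundle comes from the coarse curve and has
  nonnegative degree on every component, so the claim is clear.

  For row (b), by Serre duality we must show that a section $\sigma$
  of $L$ is zero if it vanishes at all markings other than $\Sigma_i$.
  Suppose not. Let $C'$ be a maximal connected subcurve on no
  component of which $\sigma$ vanishes identically. Let $k$ be the
  number of markings on $C'$ plus the number of nodes joining $C'$ to
  the rest of the curve. Then $\sigma^3$ has at least $k-1$ zeros on
  the coarse curve of $C'$. But $L^3$ is $\wlog\otimes\cP_v^{-1}$ or
  $\wlog\otimes\cP_v^{-1}\otimes\cP_a^{-1}$, which has degree at most
  $k-2$ on $C'$.
\end{proof}

\begin{prop}\label{prop:Virtual}
  The class $\Omega=\Omega^\epsilon_{\bg,d}$ is polynomial in
  $\nu$. Its value at $\nu=0$ is polynomial in $\lambda$, is
  annihilated by $\ev_i^*H_v$ for $v\in\sD'$, and vanishes unless all
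  $g_i$ are narrow. If they are, then
  \[
    \phi_*[\LGQ^\epsilon_{\bg,d}]^\vir=\kappa\lim\Omega\cap[Q^\epsilon_{m,d}].
  \]
  The same statements hold for $\se_g$, with
  $\phi_*[Z_g]=\kappa\lim\se_g\cap[Y]$.
\end{prop}
\begin{proof}
  Polynomiality in $\nu$ follows from Lemma \ref{lem:Convex}. Now set
  $\nu=0$.

  \medskip\noindent\textbf{Rows (a) and (b).} The stack
  $\cM^\epsilon_{\bg,d}$ is open in the total space of
  $\bigoplus_v(\pi_*\cP_v)^{\oplus2}$ over an open part of
  $\mathfrak B$. So row (a) contributes the class of the smooth
  substack $\cM'$ where the second section of $\cP_v$ vanishes for all
  $v\in\sD'$. On $\cM'$ we have $\ev_i^*H_v=0$ for these $v$.

  Let $\cF'$, $\cF$, $\cA$ be the sums of $R\pi_*\cL_\rho$ over rows
  (b), (c), (d), restricted to $\cM'$. Then $\Omega|_{\nu=0}$ is the
  pushforward from $\cM'$ of
  \begin{equation}\label{eqn:OnMPrime}
    (-1)^{\rk\cF'+\rk\cF}\,e(\cF')\,\frac{e_{3\lambda}(\cF)}{e_\lambda(\cA)},
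  \end{equation}
  where the subscripts denote equivariant Euler classes for the given
  scaling weights. If $g_i$ is not narrow, some bundle in row (b) has
  trivial monodromy at $\Sigma_i$. By Lemma \ref{lem:Convex}, $\cF'$
  then has a line bundle quotient with first Chern class
  $\ev_i^*D_\rho=0$, so $e(\cF')=0$. Assume from now on that all $g_i$
  are narrow.

  \medskip\noindent\textbf{The cosection.} A point of $\cM'$ specifies
  the sections $v_1,v_2$ for $v\in\sU$, the sections $p_v$ for
  $v\in\sD$, and $a$. Let $\cX\to\cM'$ be the cone parametrizing the
  sections $(v_0)_{v\in\sU}$. Choose a resolution
  $\cA=[\cA_0\to\cA_1]$ by vector bundles. Then $\cX$ is the zero
  locus, in the total space of $\cA_0$, of a section of $\cA_1$. This
  gives the usual virtual class $[\cX]^\vir$ of a cone of sections.

  The remaining sections are $v_0,v_1,v_2$ for $v\in\sD$ and $p_v$ for
  $v\in\sU$. All of them vanish at the markings, the former because
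  the $g_i$ are narrow. By Lemma \ref{lem:Convex} and Serre duality,
  they vanish identically over $\cM'$, and they contribute the direct
  summand $(\cF'\oplus\cF)^\vee[-1]$ to the obstruction theory. Thus
  $\cX$ is open in the stack of all thirteen sections. By Observation
  \ref{obs:Length}, $\LGQ^\epsilon_{\bg,d}$ is the zero locus in $\cX$
  of the section
  \[
    w=w'+w''\ \text{ of }\cF,\qquad
    w'=(av_0^3)_{v\in\sU},\qquad w''=(v_1^3+v_2^3)_{v\in\sU}.
  \]

  A cosection-localized class depends only on a neighborhood of the
  degeneracy locus, so we may compute it on $\cX$. There the only
  nonzero partial derivatives of $W$ are those in $p_v$, $v\in\sU$. So
  the cosection is $w:\cF^\vee\to\cO$, and the localized class is
  \begin{equation}\label{eqn:Cosection}
    (-1)^{\rk\cF'+\rk\cF}\,e(\cF')\,e(\cF,w)\cap[\cX]^\vir,
  \end{equation}
  where $e(\cF,w)$ is the localized Euler class
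  (\cite[\S14.1]{Fulton}). Indeed, the normal cone lies in the zero
  section of $(\cF'\oplus\cF)^\vee$, and we may apply the construction
  of \cite[\S2]{KL} to each of its components. If $w$ vanishes on the
  component, $\cF^\vee$ contributes $e(\cF^\vee)$. Otherwise, blow up
  so that $w$ gives a surjection $\cF^\vee\to\cO(-D)$, with kernel
  $\mathcal G$. Then $\cF^\vee$ contributes $-D\cdot e(\mathcal G)$,
  while $e(\cF,w)=D\cdot e(\mathcal G^\vee)$. In both cases the
  contribution is $(-1)^{\rk\cF}e(\cF,w)$.

  \medskip\noindent\textbf{Rows (c) and (d).} View $w'$ as a map from
  $\cX$ to the total space of $\cF$. It is homogeneous of degree
  $3$. Since $a$ is generically nonzero on every component of the
  curve, $w'$ vanishes only along the vertex of the cone. Hence $w'$
  is finite. On the other hand, $w''$ is a section of $\cF$ over
  $\cM'$. All sections of a vector bundle have the same Gysin map, so
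  the pushforward of $e(\cF,w)\cap[\cX]^\vir$ to $\cM'$ is
  \[
    (-w'')^!\,w'_*[\cX]^\vir=0^!\,w'_*[\cX]^\vir.
  \]
  The right side is equivariant for scaling $\cX$ with weight
  $\lambda$ and $\cF$ with weight $3\lambda$. It therefore lifts to
  $H^*(\cM')[\lambda]$. After inverting $\lambda$, the class
  $[\cX]^\vir$ is the class of the vertex multiplied by
  $e_\lambda(\cA_1)/e_\lambda(\cA_0)$. So the lift is
  $e_{3\lambda}(\cF)/e_\lambda(\cA)$.

  It follows that \eqref{eqn:OnMPrime} is polynomial in $\lambda$, and
  that its value at $\lambda=0$ is the pushforward of
  \eqref{eqn:Cosection}. The factor $\kappa$ accounts for the sign in
  the definition of the virtual class and the degree of
  $\cM^\epsilon_{\bg,d}\to Q^\epsilon_{m,d}$.

  \medskip\noindent\textbf{The pairing.} At $\nu=0$, the class $\se_g$
  is divisible by $\prod_{\sD'}H_v$. If $g$ is not narrow, a further
  factor from row (b) makes it zero. If $g$ is narrow, it equals
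  \[
    (-3)^{\abs\sU}\prod_{\sD'}H_v\quad(g_a=0),\qquad
    (-3)^{\abs\sU}\prod_{\sD'}H_v\prod_{\sU}(\lambda+H_v)\quad(g_a\ne0).
  \]
  This gives the last claim, because $E\to\P^1$ has degree $3$ and
  $\mu_3$ has $3$ fixed points on $E$.
\end{proof}

\subsection{The unstable terms}
\begin{prop}\label{prop:I}
  The series $I^\tw_d$ is polynomial in $\nu$. After setting $\nu=0$
  and $H_v=0$ for $v\in\sD'$, it is polynomial in $\lambda$. If $g(d)$
  is narrow, its value at $\lambda=0$ pulls back under $\phi$ to
  $I_d$, and otherwise $I_d=0$. In the narrow case, with
  $\beta=\beta(d)$,
  \begin{equation}\label{eqn:I}
    I_d=\frac{1_{g(d)}}{d_a!\,\hbar^{d_a}}
    \prod_{v\in\sU}\frac{(-1)^{d_v}[3H_v]_{3d_v}}{[H_v]_{\beta_v}^2[H_v]_{\beta_v-\beta_a}}
    \prod_{v\in\sD}\frac1{d_v!\,\hbar^{d_v}\,[0]_{\beta_v}^2[0]_{\beta_v-\beta_a}}.
  \end{equation}
\end{prop}
\begin{proof}
  A character $\rho$ contributes
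  $\prod_{0<b\le\beta_\rho}f_\rho(D_\rho+b\hbar)$ to
  $M_d/\se_{g(d)}$. In rows (a) and (b) we have $\beta_\rho>-1$, so
  this is a polynomial. When $H_a=0$, rows (c) and (d) contribute
  \[
    (-1)^{d_v}\,[3\lambda+3H_v]_{3d_v}\big/[\lambda+H_v]_{d_v-d_a/3}
  \]
  for each $v\in\sU$. Every factor $\lambda+H_v+b\hbar$ in the
  denominator has $3b\in\{1,\dots,3d_v\}$, so it cancels against the
  numerator. This proves the polynomiality statements. The limit is
  the right side of \eqref{eqn:I}, as one sees by replacing $b$ with
  $-b$ in row (b).

  It remains to compare this with the definition of $I_d$. The proof
  of Proposition \ref{prop:Virtual} does not use the ampleness
  condition, so it applies equivariantly to graph spaces. Localization
  commutes with proper pushforward. We may therefore compute
  $(\phi^*\alpha,I_d)$ on the smooth graph space of $Y$, using the
  class $\kappa\lim\Omega$.

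  There the fixed locus is $Y$, and its normal bundle is
  $A_d\oplus T_\infty\P^1$, with $A_d$ as in the proof of Lemma
  \ref{lem:OnePoint}. The Euler class of the second summand cancels
  $[\infty]$, and that of the first is $\prod_v[H_v]^2_{d_v}$.
  Filtering by order of vanishing at the marking, as in Lemma
  \ref{lem:GRR}, gives
  $\ch R\pi_*\cL_\rho=\sum_{0\le b\le\beta_\rho}\exp(D_\rho+b\hbar)$ on
  this locus. So $\Omega$ restricts to $M_d$, and
  $(\phi^*\alpha,I_d)=\kappa\lim(\alpha,I_d^\tw)^\tw$. The statement
  about $\se_g$ in Proposition \ref{prop:Virtual} finishes the proof.
\end{proof}

\begin{cor}\label{cor:Shape}
  There are $P\in\C[[q]]$ and $h\in\cH(\theta)[[q]]$, with $P=1+O(q)$
  and $h=O(q)$, such that
  \[
    \sum_{\abs d\le1/\epsilon}q^dI_d(\hbar)=P\,1_\theta+\frac h\hbar+O(1/\hbar^2).
  \]
\end{cor}
\begin{proof}
  We have $I_0=1_\theta$. Let $g=g(d)$ be narrow, and write
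  $\langle\cdot\rangle$ for the fractional part. The coefficient of
  $1_g$ in \eqref{eqn:I} is homogeneous in $\hbar$ and the $H_v$. Since
  $\lceil\beta\rceil=\beta+\langle-\beta\rangle$, its degree is
  \[
    -\sum_{v\in\sU}\langle-g_a\rangle
    -\sum_{v\in\sD}\big(2\langle g_v\rangle+\langle g_v-g_a\rangle-1\big).
  \]
  Each term in the two sums is nonnegative, and they all vanish only
  if $1_g=1_\theta$.
\end{proof}

\section{The mirror theorem}\label{sec:Mirror}
\begin{thm}[All-chamber mirror theorem]\label{thm:Mirror}
  Let $\theta$ be any of the characters of Section \ref{sec:Targets},
  and let $\epsilon\in\Q_{>0}\cup\{0+,\infty\}$. With $P$ and $h$ as
  in Corollary \ref{cor:Shape}, define an automorphism of
  $\cH(\theta)[[q]]$ by $\mathscr{T}^{\epsilon,\theta}(t)=(t+h)/P$. Then
  \begin{align}
    J^{\epsilon,\theta}(t,q,\hbar)
      &=P\cdot J^{\infty,\theta}(\mathscr{T}^{\epsilon,\theta}(t),q,\hbar),\label{eqn:J}\\
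    S^{\epsilon,\theta}(t,q,\hbar)
      &=S^{\infty,\theta}(\mathscr{T}^{\epsilon,\theta}(t),q,\hbar),\label{eqn:S}\\
    S^{\epsilon,\theta}(t,q,\hbar)(1_\theta)
      &=J^{\infty,\theta}(\mathscr{T}^{\epsilon,\theta}(t),q,\hbar).\label{eqn:SJ}
  \end{align}
\end{thm}
We first check two standard identities in our setting.
\begin{lem}\label{lem:String}
  For $\epsilon=\infty$, the invariants of $Z(\theta)$ satisfy the
  string and dilaton equations with unit $1_\theta$, and
  $\langle\alpha,\alpha',1_\theta\rangle^\infty_{3,0}=(\alpha,\alpha')$.
\end{lem}
\begin{proof}
  Suppose the last marking $\Sigma$ has the monodromy $g(0)$ of
  $1_\theta$. Replace $\cL_v$ by $\cL_v(-\Sigma)$ for $v\in\sD$, and
  $\wlog$ by $\wlog(-3\Sigma)$. All monodromies at $\Sigma$ become
  trivial. So we may forget $\Sigma$ with its orbifold structure and
  stabilize, and the bundles descend (as in \cite[\S8]{AGV}).

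  The bundles in rows (a), (c), (d) are unchanged by this
  replacement. Those in row (b) have monodromy $\frac23$ and are
  twisted by $-2\Sigma$, which does not change their pushforwards.
  Hence $\Omega^\infty_{(\bg,g(0)),d}$ is the pullback of
  $\Omega^\infty_{\bg,d}$ under the forgetful map of stable maps to
  $Y$. By Proposition \ref{prop:Virtual}, both equations follow from
  the usual comparison of $\psi$-classes under that map.

  When $d=0$ and there are three markings, the replacement leaves
  bundles of degree zero on an irreducible curve with two orbifold
  points. So $\Omega^\infty_{(g,-g,g(0)),0}=\se_g$, which gives the
  last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mirror}]
  Lift $t$ and a test class $\alpha\in\cH(\theta)$ to
  $\bigoplus_gH^*(Y,\C)1_g$. Apply Theorem \ref{thm:Twisted} with
  $\bt=t$, pair both sides with $\alpha$, and multiply by
  $\kappa$. Each coefficient of the resulting identity is a finite sum
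  of integrals. The integrands are $\Omega$ or $\se_g$, multiplied by
  $\psi$-classes, classes defined over $\C$, and coefficients of the
  series $I_d^\tw$.

  By Propositions \ref{prop:Virtual} and \ref{prop:I} we may set
  $\nu=0$. We may then discard the sectors that are not narrow and the
  multiples of $H_v$ for $v\in\sD'$, and finally set $\lambda=0$. By
  Corollary \ref{cor:Shape}, $\mu^\tw(\hbar)$ becomes
  $(P-1)\hbar1_\theta+h$. As $\alpha$ was arbitrary, we obtain
  \[
    \hbar J^{\epsilon,\theta}(t,q,\hbar)=P\hbar1_\theta+t+h
    +\sum_j\gamma_j\dbl{\frac{\gamma^j}{\hbar-\psi}}^\infty\big(t+h+(1-P)\psi1_\theta\big).
  \]

  Consider the terms with $m$ insertions of $t+h$. If $(1+m,d)$ is
  stable, the dilaton equation shows that summing over the number of
  insertions of $(1-P)\psi1_\theta$ multiplies the invariant by
  \[
    \sum_{k\ge0}\frac{(m-1)m\cdots(m+k-2)}{k!}(1-P)^k=P^{1-m}.
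  \]
  Otherwise $d=0$ and $m\le1$. These terms reduce to three-pointed
  invariants of degree zero containing a $\psi$-class, so they
  vanish. This proves \eqref{eqn:J}.

  Applying $\hbar\,\partial_\gamma$ to \eqref{eqn:J} gives
  \eqref{eqn:S}. The string equation gives
  $S^{\infty,\theta}(t,q,\hbar)(1_\theta)=J^{\infty,\theta}(t,q,\hbar)$,
  so \eqref{eqn:SJ} follows from \eqref{eqn:S}.
\end{proof}
\begin{rem}
  By \eqref{eqn:SJ}, $\mathscr{T}^{\epsilon,\theta}(t)$ is the
  coefficient of $1/\hbar$ in
  $S^{\epsilon,\theta}(t,q,\hbar)(1_\theta)$. This is its definition in
  \cite[\S8.1]{Sil}, so the two transformations agree.
\end{rem}

\section{Notation table}\label{sec:Notation}
\begin{center}
\begin{tabular}{p{3.2cm}|p{11.8cm}}
  Notation&Description\\\hline
  $B_\delta,\ \iota_\delta$&Divisor of curves with a chosen tail of degree $\delta$, and its immersion\\
  $\beta_\rho(d),\ -g(d)$&Degree of $\cL_\rho$, and monodromy at the marking, on a one-pointed curve\\
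  $c$&Contraction of tails\\
  $d,\ \abs d$&Degrees of the bundles $\cP_v$, and degree of $\cL_\vartheta$\\
  $D_\rho$&Class on $Y$ giving $c_1(\cL_\rho)$ at a marking\\
  $\Delta_{m,d},\ \eta_\delta$&Logarithm of $c^*\Omega^-/\Omega^+$, and the class on $Q_\delta$ that produces it\\
  $\Gamma$&Group of monodromies, $(\frac13\Z/\Z)^{\sD'}$\\
  $I_d,\ I_d^\tw$&Unstable terms of $J$, and their twisted versions\\
  $\cM^\epsilon_{\bg,d}$&Quasimaps to $Y$ on twisted curves, with cube roots\\
  $Q^\epsilon_{m,d},\ Q_\delta$&Quasimaps to $Y=(\P^1)^4$, and the stack of tails\\
  $\sU,\ \sD,\ \sD'$&Superscript variables, subscript variables, and $\sD\cup\{a\}$\\
  $\Omega,\ \se_g$&Twisting classes on $Q^\epsilon_{m,d}$ and on $Y$\\
  ${[\xi]_\beta}$&$\prod_{0<b\le\beta}(\xi+b\hbar)$, see Notation \ref{not:Products}
\end{tabular}
\end{center}

\end{document}
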